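\documentclass[aps,prl,reprint,floatfix,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Exact full-range frontier of squeezed-vacuum phase estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest error with which squeezed vacuum and homodyne
detection can measure an unknown phase when every photon crossing the sample is
counted. A sum rule equates the photon number of such an experiment with an
integral of relative entropies of its data, and no quantum protocol obtains the
same data more cheaply. With feedback and repeated passes, squeezed vacuum comes
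arbitrarily close to the optimum over all quantum states and measurements, at
every mean photon number $N$ and every phase modulo $\pi$. The error is
asymptotically $1.376/N$. With a single pass, displaced squeezed pulses on a
golden-ratio schedule reach $1.665/N$ on the whole circle, and under fixed loss
they reach the ultimate loss limit.
\end{abstract}

\maketitle

\textit{Introduction.} Two experiments with squeezed vacuum have reported a
Fisher information per photon well beyond shot
noise~\cite{nielsen2023,qin2023}. Hradil and \v{R}eh\'a\v{c}ek object that such
figures omit the cost of repeating the measurement and of finding its operating
point~\cite{hradil2026,answer2026}, an objection contested in
Ref.~\cite{reply2026}. Lu and Yu~\cite{lu2026} have since included the
repetitions. From a numerical Bayesian analysis of ten homodyne shots they obtain
the error frontier $\sigma\simeq1.14/N$, where $N$ is the total photon number.
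That value refers to one operating point in a window of width about $5/N$, so the
cost of finding the window is still unpaid.

For a completely unknown phase the benchmark is $\sigma\simeq k_C/N$, with
$k_C=1.376$~\cite{bandilla1991,berry2012}. It is reached by a non-Gaussian state
and the canonical phase measurement, which Gaussian detection cannot implement
exactly~\cite{propp2026}. Known schemes with simpler resources fall short of it.
Adaptive homodyne detection of squeezed vacuum attains the Cram\'er--Rao bound in
the limit of many repetitions~\cite{monras2006,berni2015,rodriguez2024}, and
Ref.~\cite{rodriguez2026} derives error bounds for two-stage Gaussian schemes on
the full circle. Homodyne feedback on one pulse leaves a variance of order
$\ln N/N^2$~\cite{wiseman1998}. Multipass
interferometers~\cite{higgins2007} and cascades of spin-squeezed
states~\cite{pezze2021} have Heisenberg scaling with nonoptimal prefactors. We
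know of no Gaussian scheme shown to reach $k_C$.

This Letter establishes four results, all analytically. (i) The photon number of
a pure Gaussian experiment is fixed by its outcome statistics, and is the least
that any quantum protocol could spend on them. (ii) The value $1.14/N$ cannot
hold across any fixed phase window. The true frontier is $1.376/N$, and multipass
squeezed vacuum with homodyne feedback attains it; indeed it matches the best
quantum protocol at every finite $N$. (iii) An explicit single-pass scheme comes
within about $21\%$ of this frontier with no prior information. (iv) Under loss
the same scheme reaches twice the homodyne ceiling of Ref.~\cite{lu2026}, which
is the most that quantum mechanics allows. Table~\ref{tab:summary} collects the
lossless constants.

\begin{table}[b]
\caption{Limit of $N\sigma$ for lossless phase estimation. In the last four rows
$\sigma$ is the worst-case rms error over the stated range.}
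\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lcc}
Protocol & Range & $N\sigma$\\
\colrule
Squeezed vacuum, ten shots~\cite{lu2026} & one point & $1.14$\\
Any quantum protocol & fixed window & $\ge1.376$\\
Squeezed vacuum, multipass & mod $\pi$ & $1.376$\\
Coherent light, multipass & mod $2\pi$ & $1.376$\\
Displaced squeezed, one pass & mod $2\pi$ & $\le1.6651$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Protocols and the photon count.} The quadratures $\hat x$ and $\hat p$
have vacuum variance $1/2$. A \emph{pass} applies $e^{i\phi\hat n}$ to a probe
mode. A \emph{protocol} consists of a finite number $Q$ of passes, separated by
arbitrary $\phi$-independent operations on the probe and on ancillas. It yields a
record with law $P_\phi$. This covers entangled probes, feedback and loss. After
purification the final state is
\begin{equation}
\ket{\psi(z)}=W_Q\,z^{\hat n}\,W_{Q-1}\cdots z^{\hat n}\,W_0\ket{0},
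\qquad z=e^{i\phi},
\label{eq:psi}
\end{equation}
with isometries $W_j$. If $\chi_j(z)$ is the state just before pass $j$, the cost
is $N(\phi)=\sum_j\langle\chi_j|\hat n|\chi_j\rangle$. A photon is thus charged
every time it crosses the sample. The local oscillator is free, as in
Ref.~\cite{lu2026}, and $M$ probes of $\bar n$ photons cost $M\bar n$.

A \emph{homodyne protocol} is a finite sequence of rounds. Each round starts in
vacuum, alternates passes with Gaussian unitaries, and ends with homodyne
detection of all its modes. The settings may depend on earlier outcomes, and the
record is the list of all outcomes.

\textit{Resource accounting: a sum rule.} Let $D$ denote relative entropy.
\emph{Every protocol obeys, at every phase,}
\begin{equation}
\cC(\phi)\equiv\frac1{8\pi}\int_{-\pi}^{\pi}
\frac{D(P_\phi\|P_{\phi+t})}{\sin^2(t/2)}\,dt\;\le\;N(\phi),
\label{eq:sum}
\end{equation}
\emph{and every homodyne protocol obeys it with equality.}

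The proof continues Eq.~\eqref{eq:psi} to $|z|\le1$, where $\psi(z)$ is
continuous, analytic in the interior, and of norm at most one. Its first step is
a boundary estimate of Julia--Carath\'eodory type. Absorb $e^{i\phi\hat n}$ into
the $W_j$, so that $\phi=0$, and assume $N<\infty$. Put $r=1-\epsilon$,
$\chi_j=\chi_j(1)$ and $\chi_{Q+1}=\psi$. As $\epsilon\to0$, the quantity
$(1-r^n)^2/\epsilon$ tends to zero and is bounded by $n$. Dominated convergence
gives $\|(1-r^{\hat n})\chi_j\|=o(\sqrt\epsilon)$. Since
\begin{equation*}
\chi_{j+1}-\chi_{j+1}(r)=W_j\bigl[(1-r^{\hat n})\chi_j
+r^{\hat n}\bigl(\chi_j-\chi_j(r)\bigr)\bigr],
\end{equation*}
also $\|\chi_j-\chi_j(r)\|=o(\sqrt\epsilon)$ for all $j\le Q+1$. Telescoping the
overlap then gives
\begin{align}
1-\langle\psi(1)|\psi(r)\rangle
&=\sum_{j=1}^Q\langle\chi_j|(1-r^{\hat n})|\chi_j(r)\rangle\nonumber\\
&=\epsilon N+o(\epsilon).
\label{eq:overlap}
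\end{align}

Take first a final measurement $\{E_y\}$ with finitely many outcomes. For each
$y$ with $p_y=P_0(y)>0$ define
$f_y(z)=\langle\psi(1)|E_y|\psi(z)\rangle/p_y$. Because
$1-f_y(r)=o(\sqrt\epsilon)$, we have
$-\ln|f_y(r)|=\mathrm{Re}[1-f_y(r)]+o(\epsilon)$. By Eq.~\eqref{eq:overlap},
\begin{equation}
-\sum_yp_y\ln|f_y(r)|=\epsilon N+o(\epsilon).
\label{eq:logs}
\end{equation}
On the circle, the Cauchy--Schwarz inequality gives
$|f_y(e^{it})|^2\le P_t(y)/p_y$. The function $\ln|f_y|$ is subharmonic, so it
lies below its Poisson integral. The left side of Eq.~\eqref{eq:logs} is
therefore at least
\begin{equation}
\frac1{4\pi}\int_{-\pi}^{\pi}
\frac{(1-r^2)\,D(P_0\|P_t)}{(1-r)^2+4r\sin^2(t/2)}\,dt .
\label{eq:poisson}
\end{equation}
Dividing by $\epsilon$ and applying Fatou's lemma proves Eq.~\eqref{eq:sum}. For
a continuous record, $D$ is the increasing limit of its values on a generating
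sequence of finite partitions, and monotone convergence applies.

For the equality it suffices to treat one round. By the chain rule for $D$, both
sides of Eq.~\eqref{eq:sum} are expected sums over rounds. A Gaussian vector has
Bargmann function $c\exp(\frac12w^TBw+\beta^Tw)$ with $c\ne0$ and $\|B\|<1$. A
pass multiplies the probe variable by $z$, and a Gaussian unitary acts
holomorphically on $(c,B,\beta)$. Both preserve this class for $|z|\le1$, and
hence on a slightly larger disk, because $\|B\|<1$ is an open condition. On that
disk the homodyne amplitude $\langle y|\psi(z)\rangle$ is the exponential of a
quadratic in $y$ with analytic coefficients. So
\begin{equation*}
H(z)=\int P_0(dy)\,\ln|\langle y|\psi(z)\rangle|
\end{equation*}
is harmonic there, with $H(1)-H(e^{it})=\frac12D(P_0\|P_t)=O(t^2)$. Hence
$H(1)-H(r)$ \emph{equals} the integral~\eqref{eq:poisson}, and dominated
convergence gives $\partial_rH(1)=\cC$. Direct differentiation gives
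$\partial_rH(1)=\mathrm{Re}\langle\psi|\partial_r\psi\rangle=N$, as claimed.

For the experiment of Ref.~\cite{lu2026}, Eq.~\eqref{eq:sum} reads
$\cC=M\bar n$ for every $M$, $\bar n$ and $\phi$, even where the Fisher
information vanishes. Squeezing and repetition only decide \emph{which} phases
become distinguishable; the weighted total is set by the photon number.

\textit{The frontier and the window.} The optimal canonical phase measurement on
one mode has mean-square error (MSE)
\begin{equation}
R(N)=\inf\int_{-\pi}^{\pi}t^2\Bigl|\sum_{n\ge0}c_ne^{int}\Bigr|^2\frac{dt}{2\pi},
\label{eq:R}
\end{equation}
where the infimum is over $\sum|c_n|^2=1$ and $\sum n|c_n|^2\le N$. It is known
that $N\sqrt{R(N)}\to k_C=2(|z_A|/3)^{3/2}\approx1.3761$, with $z_A$ the first
zero of the Airy function~\cite{berry2012}. Squeezed vacuum is invariant under a
rotation by $\pi$, so we measure errors modulo $2\pi/m$, with $m=1$ or $2$, and
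write $\vartheta=m\phi$. Our main result has two halves.

(a) \emph{A protocol with phase-averaged cost at most $N$ has phase-averaged MSE
at least}
\begin{equation}
R_m(N)\equiv\frac{R(N/m)}{m^2}\simeq\frac{k_C^2}{N^2}.
\label{eq:frontier}
\end{equation}

(b) \emph{For all $N>0$ and $\varepsilon>0$, some one-mode homodyne protocol has
cost at most $N$ and MSE at most $R_m(N)+\varepsilon$ at every phase. For $m=2$
it uses only squeezed vacuum, and for $m=1$ only coherent states.}

Part (a) carries the bound of Ref.~\cite{berry2012} over to adaptive protocols
whose photon number depends on the outcomes. The main novelty is (b), which is
proved in the next section.

For a smooth positive density $g$ on the circle, let $g_t=g(\cdot-t)$ and
\begin{equation*}
\cE(g)=\int_{-\pi}^{\pi}\! t^2g\,dt,\quad
\cN(g)=\frac1{8\pi}\int_{-\pi}^{\pi}\frac{D(g\|g_t)}{\sin^2(t/2)}\,dt .
\end{equation*}
Given a protocol, add one known, uniformly random offset to all passes and
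subtract it from the estimate. Then blur the estimate with narrow, smooth,
positive noise. The cost now equals the original average at every phase. The
error in $\vartheta$ has a smooth positive density $g$ independent of $\phi$, and
$\cE(g)/m^2$ is arbitrarily close to the original average MSE. For any
$2\pi$-periodic $f\ge0$,
\begin{equation}
\int_{-\pi}^{\pi}\frac{f(mt)\,dt}{\sin^2(t/2)}
=m\int_{-\pi}^{\pi}\frac{f(t)\,dt}{\sin^2(t/2)};
\label{eq:fold}
\end{equation}
for $m=2$ this follows from $\sin^{-2}(t/2)+\cos^{-2}(t/2)=4\sin^{-2}t$. The sum
rule therefore gives $m\cN(g)\le N$.

Next let $G$ be analytic in the disk with
$\mathrm{Re}\,G(e^{it})=\frac12\ln[2\pi g(t)]$, and expand
$e^{G(z)}=\sum c_nz^n$. This is the outer function of $g$, used for phase
statistics in Ref.~\cite{vourdas1996}. The $c_n$ are normalized and give the
value $\cE(g)$ in Eq.~\eqref{eq:R}. Differentiating the Poisson integral at the
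boundary, as above, gives
\begin{equation*}
\sum_nn|c_n|^2=\int g(t)\,\partial_r\mathrm{Re}\,G(re^{it})\big|_{r=1}dt=\cN(g).
\end{equation*}
Thus $\cE(g)\ge R(\cN(g))\ge R(N/m)$, which proves (a).

Each state in Eq.~\eqref{eq:R}, measured canonically, is itself a protocol.
Applying the same blurring and the sum rule to it shows that
\begin{equation}
R(N)=\inf\{\cE(g):\cN(g)\le N\}.
\label{eq:dual}
\end{equation}
Since $\cN$ is convex and $\cE$ is linear, $R$ is convex and hence continuous for
$N>0$.

A fixed prior window does not lower the constant. Two coherent pulses of $N_0/2$
photons, measured in $\hat x$ and $\hat p$ at transmissivity $\eta$, give
$\sqrt{\eta N_0}\,e^{i\phi}$ plus Gaussian noise of variance $1/2$ per component.
For $\delta\le\pi/2$, the argument $\theta_0$ of this number misses $\phi$ by
more than $\delta$ only if the noise has modulus above
$\sqrt{\eta N_0}\sin\delta$. Hence
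\begin{equation}
\Pr(|\theta_0-\phi|>\delta)\le e^{-\eta N_0\sin^2\delta}.
\label{eq:coarse}
\end{equation}
Suppose a lossless protocol costs at most $N$ at all phases and has MSE at most
$\sigma^2$ on a window of fixed half-width $\delta$. Spend
$N_0=3\ln N/\sin^2\delta$ photons to steer $\phi$ into that window. Part (a)
gives $\sigma^2\ge R(N+N_0)-\pi^2N^{-3}$, so $\sigma\ge[k_C-o(1)]/N$. The value
$1.14/N$ is therefore excluded on every fixed window.

\textit{Squeezed vacuum reaches the frontier.} By Eq.~\eqref{eq:dual} and
continuity, choose $g$ with $m\cN(g)<N$ and $\cE(g)$ arbitrarily close to
$R(N/m)$. We split the ideal measurement with error density $g$ into many weak
Gaussian measurements, whose costs add up by the sum rule. The splitting is
Eldan's stochastic localization~\cite{eldan2013} in the filtering form of
Ref.~\cite{elalaoui2022}. Infinitesimal steps play a similar role in information
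complexity~\cite{braverman2013}.

Let $X$ be a fictitious ideal estimate, with density $g(x-\vartheta)$, and let
$v(x)=(\cos x,\sin x)$. Imagine observing $Y_\tau=\tau v(X)+B_\tau$ for
$0\le\tau\le T$, where $B$ is an independent planar Brownian motion. As $|v|=1$,
the conditional mean of $v(X)$ given the path up to $\tau$ is
$b(\vartheta,Y_\tau)$, where
\begin{equation}
b(\vartheta,y)=\frac{\int v(x)\,g(x-\vartheta)\,e^{v(x)\cdot y}\,dx}
{\int g(x-\vartheta)\,e^{v(x)\cdot y}\,dx}.
\label{eq:drift}
\end{equation}
By the innovation theorem~\cite{liptser},
\begin{equation}
dY_\tau=b(\vartheta,Y_\tau)\,d\tau+d\widetilde B_\tau,\qquad Y_0=0,
\label{eq:sde}
\end{equation}
with $\widetilde B$ another Brownian motion. The variable $X$ has dropped out, so
it suffices to measure the known function $b(\cdot,y)$ of the phase in white
noise.

The drift obeys $|b|\le1$. It is $1$-Lipschitz in $y$, because $\nabla_yb$ is a
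covariance matrix of $v$. Since $g$ is smooth and bounded below, each
$\vartheta$-derivative of $b$ and of $\nabla_yb$ is bounded uniformly in
$(\vartheta,y)$.

By Girsanov's theorem~\cite{liptser}, the relative entropy between the paths at
$\vartheta$ and $\vartheta+t$ is
$\frac12\E\int_0^T|b(\vartheta,Y_\tau)-b(\vartheta+t,Y_\tau)|^2d\tau$. The path
is a noisy function of $X$, so this is at most $D(g\|g_t)$. Integrating over $t$
gives
\begin{align}
&\E\int_0^T\Gamma[b(\cdot,Y_\tau)]\,d\tau\le\cN(g),\label{eq:budget}\\
&\Gamma[h]\equiv\frac1{16\pi}\int_{-\pi}^{\pi}
\frac{|h(\vartheta)-h(\vartheta+t)|^2}{\sin^2(t/2)}\,dt .\nonumber
\end{align}

We now show that, for any real trigonometric polynomial $h$ and any $\Delta>0$,
homodyne rounds can produce
\begin{equation}
\xi=\sqrt\Delta\,h(\vartheta)+Z\quad\text{at cost}\quad m\Delta\,\Gamma[h],
\label{eq:step}
\end{equation}
with $Z$ standard normal. This is exact for $m=1$ and holds to any accuracy for
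$m=2$.

For $m=1$, alternate displacements $\alpha_L,\dots,\alpha_0$ with passes. The
output is a coherent state of amplitude $\sum_l\alpha_lz^l$. Choose the real part
of this polynomial to be $\sqrt\Delta\,h/2$ and set $\xi=\sqrt2\,x$. Then
$D=\frac12\Delta[h(\vartheta)-h(\vartheta+t)]^2$, and the sum rule gives the cost
in Eq.~\eqref{eq:step}.

For $m=2$, precede each of $L$ passes by a squeezer
$\hat a\mapsto(\hat a+\alpha_l\hat a^\dagger)/\sqrt{1-|\alpha_l|^2}$, with
$|\alpha_l|<1$. This is a staged SU(1,1) interferometer, in which the field is
always a squeezed vacuum. Its link to orthogonal polynomials is known from
quantum signal processing~\cite{rossi2023,bernard2026}. Propagate the measured
quadrature $(A\hat a+\bar A\hat a^\dagger)/\sqrt2$ backward from $A_0=1$. Each
stage gives $A_{l+1}\propto zA_l+\bar\alpha_l\bar z\bar A_l$. With $w=z^2$, the
functions $\Phi_l\propto z^lA_l$ therefore obey the Szeg\H{o} recursion
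\begin{equation}
\Phi_{l+1}=w\Phi_l+\bar\alpha_l\Phi_l^*,\qquad\Phi_0=1,
\label{eq:szego}
\end{equation}
where $\Phi_l^*=w^l\bar\Phi_l$ on the circle. The homodyne variance is
$|A_L|^2/2\propto|\Phi_L|^2$.

Every monic $\Phi$ with all zeros in the open unit disk arises in this
way~\cite{simon2005}. Indeed, with $\bar\alpha=\Phi(0)$, the polynomial
$(\Phi-\bar\alpha\Phi^*)/[(1-|\alpha|^2)w]$ inverts one step of
Eq.~\eqref{eq:szego}, and it has the same property by Rouch\'e's theorem. By the
Fej\'er--Riesz theorem, every strictly positive trigonometric polynomial in
$\vartheta$ is proportional to such a $|\Phi|^2$. For large $M$ we can thus
arrange the variance
\begin{equation*}
V=V_0\,[1+\kappa h(\vartheta)],\qquad\kappa=\sqrt{2\Delta/M},
\end{equation*}
with $V_0$ known. Repeat the round $M$ times and form $S=\sum_ix_i^2$. Then
\begin{equation*}
\xi\equiv\frac{S/V_0-M}{\sqrt{2M}}=\sqrt\Delta\,h+(1+\kappa h)Z_M ,
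\end{equation*}
where $Z_M$ is a standardized chi-square variable with $M$ degrees of freedom. By
the central limit theorem and the unit variance of $Z_M$, it can be coupled to
$Z$ so that $\E|Z_M-Z|\to0$. Writing $h'=h(\vartheta+2t)$ and $V'$ for the
corresponding variance, the $M$ outcomes have
\begin{equation*}
D=\frac M2\Bigl[\frac V{V'}-1-\ln\frac V{V'}\Bigr]
=\frac\Delta2(h-h')^2[1+O(\kappa)].
\end{equation*}
By Eqs.~\eqref{eq:sum} and~\eqref{eq:fold} the cost is
$2\Delta\Gamma[h][1+O(\kappa)]$. Both errors vanish as $M\to\infty$, uniformly
over uniformly bounded $h$.

The full protocol is an Euler scheme for Eq.~\eqref{eq:sde}, with $K$ steps of
size $\Delta=T/K$. Let $b_L$ be the Fourier sum of $b$ in $\vartheta$ up to order
$L$. Starting from $y_0=0$, apply Eq.~\eqref{eq:step} to the two components of
$b_L(\cdot,y_j)$, and set $y_{j+1}=y_j+\sqrt\Delta\,\xi_j$. The estimate of
$\vartheta$ is $\arg y_K$.

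To analyze it, identify the variables $\sqrt\Delta\,Z$ with the increments of
$\widetilde B$, and put $d_j=\E|y_j-Y_{j\Delta}|$. The Lipschitz bound gives
\begin{equation*}
d_{j+1}\le(1+\Delta)d_j+\Delta\sup|b-b_L|+O(\Delta^{3/2})+o_M(1).
\end{equation*}
By the derivative bounds, $b_L\to b$ and
$\partial_\vartheta b_L\to\partial_\vartheta b$ uniformly in $(\vartheta,y)$. Fix
$T$, and let first $M$ and then $K$ and $L$ grow. Gronwall's inequality gives
$\max_jd_j\to0$ uniformly in $\vartheta$. The same bounds show that
$\Gamma[b_L(\cdot,y)]$ converges uniformly to $\Gamma[b(\cdot,y)]$, which is
bounded and Lipschitz in $y$. The total cost therefore converges, uniformly in
$\vartheta$, to $m$ times the left side of Eq.~\eqref{eq:budget}. It is
eventually below $N$ at all phases.

Finally, the angle between $y_K$ and $v(X)$ is at most $\pi|y_K/T-v(X)|$, and the
squared circular distance is $2\pi$-Lipschitz. The MSE in $\vartheta$ is thus at
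most
\begin{equation*}
\cE(g)+2\pi^2\bigl(\sqrt{2/T}+d_K/T\bigr).
\end{equation*}
Choosing $T$ large completes the proof of (b).

\textit{One pass: the golden-ratio cascade.} The preceding construction needs
many lossless passes. We now send each pulse through the sample once, allow any
transmissivity $0<\eta\le1$, and adapt only the local-oscillator phase. The idea
of a cascade of increasingly squeezed probes is taken from
Refs.~\cite{huang2008,pezze2021}. Pezz\`e and Smerzi obtain $4/N_T$ for $N_T$
qubits, a different resource count, from an approximate variance recursion. Here
a damped and clipped update gives a rigorous bound. Define
\begin{equation*}
\lambda=\frac{1+\sqrt5}2,\quad k_G=\frac{\lambda^{5/2}}2\approx1.6651,\quad
\ell=\frac{1-\eta}{4\eta}.
\end{equation*}
\emph{Let $0<\delta\le\frac12$, $N_0>0$, and let $K\ge0$ be an integer. Put
$\sigma=\delta\lambda^{-K}$ and $\rho=\sin(2\delta)/2\delta$. Then $K+2$ Gaussian
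pulses, each measured once by homodyne detection, achieve at every phase modulo
$2\pi$}
\begin{align}
\mathrm{MSE}&\le\sigma^2+\pi^2e^{-\eta N_0\sin^2\delta},\label{eq:mse}\\
N&\le N_0+\frac1{\rho^2}\Bigl(\frac{k_G}\sigma+\frac\ell{\sigma^2}\Bigr).
\label{eq:cost}
\end{align}

The first two pulses give $\theta_0$ as in Eq.~\eqref{eq:coarse}. For
$j=0,\dots,K-1$ set $u_j=\lambda^j/\delta$. Pulse $j$ is the displaced squeezed
state with $\langle\hat x\rangle=\mu_j>0$, $\langle\hat p\rangle=0$, and
variances $\nu_j$ in $\hat x$ and $1/4\nu_j$ in $\hat p$, where
\begin{align}
\nu_j&=\frac{u_j}{2\sqrt\lambda},\qquad\rho^2\mu_j^2=\lambda u_j^2\Lambda_j,
\label{eq:pulses}\\
\Lambda_j&=\frac{\nu_j}{u_j^2}+\frac1{4\nu_j}+2\ell
=\frac{\lambda^{3/2}}{2u_j}+2\ell.\nonumber
\end{align}
Measure the quadrature at angle $\theta_j+\pi/2$, and divide the outcome by
$\sqrt\eta$ to obtain $q_j$. Update
\begin{equation}
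\theta_{j+1}=\theta_j+\frac{q_j}{\lambda\rho\mu_j},
\label{eq:update}
\end{equation}
and clip the result to $I=[\theta_0-\delta,\theta_0+\delta]$. The final estimate
is $\theta_K$.

The event $\phi\notin I$ contributes at most the last term of
Eq.~\eqref{eq:mse}. Condition on a value of $\theta_0$ with $\phi\in I$, and put
$e_j=\phi-\theta_j$. Clipping cannot increase $|e_j|$, and it keeps
$|e_j|\le2\delta$. Given the past, $q_j$ has mean $\mu_j\sin e_j$ and variance
\begin{equation*}
\nu_j\sin^2e_j+\frac{\cos^2e_j}{4\nu_j}+2\ell\le\nu_je_j^2+\frac1{4\nu_j}+2\ell .
\end{equation*}
Since $1/\lambda<\rho\le\sin e_j/e_j\le1$, the conditional mean of the unclipped
error has modulus at most $(1-1/\lambda)|e_j|=|e_j|/\lambda^2$. If
$\E e_j^2\le u_j^{-2}$, as holds for $j=0$, then
\begin{equation*}
\E e_{j+1}^2\le\frac1{\lambda^4u_j^2}+\frac{\Lambda_j}{\lambda^2\rho^2\mu_j^2}
=\frac{\lambda^{-4}+\lambda^{-3}}{u_j^2}=\frac1{u_{j+1}^2},
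\end{equation*}
by $\lambda^2=\lambda+1$. Induction proves Eq.~\eqref{eq:mse}. Because
$\nu_j>1/4$, pulse $j$ contains at most $(\mu_j^2+\nu_j)/2$ photons. Using
$\lambda^3+1=2\lambda^2$,
\begin{align*}
\tfrac12\rho^2(\mu_j^2+\nu_j)&\le\tfrac12\lambda^{3/2}u_j+\ell\lambda u_j^2\\
&=k_G(u_{j+1}-u_j)+\ell(u_{j+1}^2-u_j^2).
\end{align*}
The sum over $j$ telescopes to Eq.~\eqref{eq:cost}.

The golden ratio comes from an optimization. For a general growth factor
$\lambda$, with the best gain and squeezing, the small-angle lossless recursion
spends $\frac\lambda2\sqrt{(\lambda+1)/(\lambda-1)}$ photons per unit increase of
$u$. This is least at $\lambda^2=\lambda+1$.

As $\sigma\to0$, choose $K$ so that $\delta$ lies within a factor $\lambda$ of
$\sigma^{1/4}$, and take $N_0=3\ln(1/\sigma)/(\eta\sin^2\delta)$. Since
$1/\eta=1+4\ell$, the rms error is at most $\sigma[1+o(1)]$ and
\begin{equation}
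N\le[1+o(1)]\Bigl(\frac{k_G}\sigma+\frac{1-\eta}{4\eta\sigma^2}\Bigr),
\label{eq:crossover}
\end{equation}
uniformly in $\eta$. Without loss this gives $\sigma\simeq1.665/N$. The bound is
also useful at finite $N$. Substituting $\eta=1$, $\delta=0.258$, $K=15$ and
$N_0=370$ shows that $17$ pulses with fewer than $10^4$ photons in total give an
rms error below $1.91\times10^{-4}$ at every phase. Shot noise at $10^4$ photons
is $5\times10^{-3}$.

\textit{Loss: homodyne detection meets the ultimate ceiling.} The loss term in
Eq.~\eqref{eq:crossover} cannot be improved. We recall the standard
argument~\cite{escher2011,demkowicz2014} in the present setting. For $\eta<1$,
dilate a lossy pass to an isometry $\mathcal T$ that loses $l$ of $n$ photons
with binomial probability and attaches the phase $\phi[n-l/(1-\eta)]$. The extra
phase acts only on the lost light. The binomial mean and variance give
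$\mathcal T^\dagger\partial_\phi\mathcal T=0$ and
$(\partial_\phi\mathcal T)^\dagger\partial_\phi\mathcal T=\hat n/4\ell$. The $Q$
terms of $\partial_\phi\psi$ are therefore orthogonal, and the Fisher information
of any protocol obeys $F\le4\|\partial_\phi\psi\|^2=N/\ell$.

After the random offset and blurring used above, an error density $g$ with
$\cE(g)=\sigma^2$ satisfies
\begin{equation*}
1-\frac{\sigma^2}2\le\int g\cos t\,dt=-\int g'\sin t\,dt\le\sigma\sqrt F .
\end{equation*}
Together with part (a), this shows that every protocol with phase-averaged rms
error $\sigma$ has average cost
\begin{equation}
N\ge[1-o(1)]\max\Bigl\{\frac{k_C}\sigma,\frac{1-\eta}{4\eta\sigma^2}\Bigr\}.
\label{eq:lower}
\end{equation}

At fixed $\eta<1$, Eqs.~\eqref{eq:crossover} and~\eqref{eq:lower} agree to
leading order. The cascade thus gains the factor $1/(1-\eta)$ in MSE over
single-pass coherent light. Ref.~\cite{lu2026} finds only $1/[2(1-\eta)]$ for
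homodyne detection, a ceiling that is specific to its undisplaced probe. Bright
squeezed light was already known to recover the factor of two near a given
operating point~\cite{caves1981,demkowicz2013}. Equation~\eqref{eq:crossover}
does so on the whole circle and also covers the crossover from Heisenberg
scaling. For small $\sigma$ and any $\eta$, the cascade's photon number is within
a factor $1+k_G/k_C<2.22$ of the minimum.

\textit{Conclusions.} The photons needed to find the operating point can be
counted exactly, and paying for them leaves Heisenberg scaling intact. The
resulting frontier is Eq.~\eqref{eq:frontier}, and squeezed vacuum with homodyne
feedback attains it for the phase modulo $\pi$. Recycled laser light attains it
too, so in this count the benefit of squeezing is that it keeps Heisenberg
scaling with a single pass. Two questions remain open. Our optimal construction
controls the photon cost but gives no useful bound on the number of rounds or
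passes. We also have not determined the best single-pass Gaussian constant, which
lies between $k_C\approx1.376$ and $k_G\approx1.665$.

\end{document}
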